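\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Red}{\R^d}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\emphdef}[1]{\emph{\textbf{#1}}}
\newcommand{\vol}[1]{\mathrm{vol}\left(#1\right)}
\newcommand{\st}{\;:\;}

\title{Quantitative Fractional Helly Theorems with Kalai's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
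\begin{abstract}
We prove that Kalai's bound in the Fractional Helly Theorem holds for volume once the dimension $d$ is replaced by $2d-1$, and that no smaller number works. In particular, if an $\alpha$ fraction of the $2d$-tuples of a family of convex sets in $\Red$ intersect in volume at least one, then a $1-(1-\alpha)^{1/(2d)}$ fraction of the sets intersect in volume at least $(300d^2)^{-d}$. For the $(3d+1)$-tuples considered by Jung and Nasz\'odi, we obtain a fraction that does not decay with the dimension, together with a volume of the optimal order $(c/\sqrt d)^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Helly-type theorems for volume go back to the \emphdef{Quantitative Volume Theorem} of B\'ar\'any, Katchalski and Pach \cite{BKP82}.
\emph{If every $2d$ sets in a finite family of convex sets in $\Red$ intersect in volume at least one, then the whole family intersects in volume at least some $v(d)>0$.}
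Up to a factor exponential in $d$, Nasz\'odi \cite{Nas16} obtained $v(d)=d^{-2d}$ and Brazitikos \cite{Bra17} obtained $d^{-3d/2}$. Friedland \cite{Fri26} recently reached the optimal order $d^{-d/2}$ with $O(d)$ sets in place of $2d$. See also \cite{Bey26} for recent work on exactly $2d$ sets.

The \emphdef{Fractional Helly Theorem} of Katchalski and Liu \cite{KL79} weakens the hypothesis of Helly's theorem.
\emph{If an $\alpha$ fraction of the $(d+1)$-tuples of a finite family of convex sets in $\Red$ intersect, then an $\frac{\alpha}{d+1}$ fraction of the sets have a common point.}
Its sharp form is due to Kalai \cite{Kal84} and Eckhoff \cite{Eck85}. For integers $0\le r<k$, put
\[
 P_{k,r}(\beta)=\sum_{i=0}^{r}\binom ki(1-\beta)^i\beta^{k-i}.
\]
This is an increasing bijection of $[0,1]$, and $P_{k,k-1}(\beta)=1-(1-\beta)^k$. We refer to the following statement as \emphdef{Kalai's bound}.
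\emph{If $k>d$ and a $P_{k,d}(\beta)$ fraction of the $k$-tuples intersect, then a $\beta$ fraction of the sets have a common point.}

In a Quantitative Fractional Helly Theorem (QFH), one assumes that an $\alpha$ fraction of the $k$-tuples intersect in volume at least one, and concludes that a $\beta$ fraction of the sets intersect in volume at least $v$. Sarkar, Xue and Sober\'on \cite{SXS21} proved such a theorem with $k=d(d+3)/2$. Jung and Nasz\'odi \cite{JN22} obtained
\[
 k=3d+1,\qquad \beta=\alpha/C^d,\qquad v=d^{-O(d^2)}.
\]
Jung \cite{Jun24} showed that for $k=2d$ and $v=d^{-O(d^2)}$ one can have $\beta\to1$ as $\alpha\to1$. Frankl, Jung and Tomon \cite{FJT24} proved a QFH with $k=2d$, $v=d^{-O(d)}$ and $\beta=c_0(d)\alpha$, where $c_0(d)\le 1/(4d)$ comes from a compactness argument. They also showed that $k=d+1$ suffices if one accepts a far smaller volume. For the related colorful problem, see \cite{DFN21,Iva26}.

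In this note, we study how large the fraction $\beta$ can be. Our first main result keeps the hypothesis of \cite[Theorem~1.1]{JN22}. Throughout, families may have repeated members.

\begin{theorem}[QFH -- dimension-free fraction]\label{thm:free}
Let $\C$ be a family of $n\ge 3d+1$ convex sets in $\Red$, and let $\alpha\in(0,1]$. Suppose that at least $\alpha\binom n{3d+1}$ of its $(3d+1)$-tuples intersect in volume at least one.

\noindent Then at least $\beta n$ members of $\C$ intersect in volume at least $(900\sqrt d)^{-d}$, where
\[
 \beta=\max\left\{\frac{1}{17}\,\alpha^{\frac{2}{d+5}},\ \ 1-(1-\alpha)^{\frac1{3d+1}}\right\}.
\]
\end{theorem}

Thus $\beta\ge 1/130$ as soon as $\alpha\ge e^{-d}$. In this range, the volume is optimal up to the value of the constant $900$, see Proposition~\ref{prp:sharp}.

Theorem~\ref{thm:free} is a consequence of our second main result, a version of Kalai's bound for volume, which covers every $k\ge2d$.

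\begin{theorem}[QFH -- Kalai's bound]\label{thm:kalai}
Let $1\le m\le d$ be integers, and put
\[
 r=2d+m-2,\qquad \lambda=\frac1{300}\left(\frac md\right)^{3/2}.
\]
Let $n\ge k>r$ and $\beta\in(0,1]$, and let $\C$ be a family of $n$ convex sets in $\Red$. Suppose that at least $P_{k,r}(\beta)\binom nk$ of its $k$-tuples intersect in volume at least one.

\noindent Then at least $\beta n$ members of $\C$ contain a common ellipsoid of volume $(\lambda/\sqrt d)^d$.
\end{theorem}

\begin{remark}[The two ends of the range]
For $m=1$ and $k=2d$, an $\alpha$ fraction of the tuples yields
\[
 \beta=1-(1-\alpha)^{\frac1{2d}}\ge\frac{\alpha}{2d}\qquad\text{and}\qquad v=(300d^2)^{-d}.
\]
If $\delta>0$ is fixed and $m\ge\delta d$, then $v\ge(c_\delta/\sqrt d)^d$. So tuples of size about $(2+\delta)d$ already give a volume of the optimal order.
\end{remark}

When the hypothesis is also phrased in terms of ellipsoids, the factor $d^{-d/2}$ disappears.

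\begin{theorem}[QFH -- Kalai's bound for ellipsoids]\label{thm:ell}
With the notation of Theorem~\ref{thm:kalai}, suppose that at least $P_{k,r}(\beta)\binom nk$ of the $k$-tuples of $\C$ have an ellipsoid of volume one in their intersection.

\noindent Then at least $\beta n$ members of $\C$ contain a common ellipsoid of volume $\lambda^d$.
\end{theorem}

For $k=3d+1$, this replaces the volume $c^{d^2}d^{-5d^2/2+d}$ in \cite[Theorem~1.3]{JN22} by $900^{-d}$, with the fraction $\beta$ of Theorem~\ref{thm:free}.

Next, we show that the number $2d-1$ and the order $d^{-d/2}$ cannot be improved.

\begin{proposition}[Sharpness]\label{prp:sharp}
Let $d\ge2$.
\begin{enumerate}[(a)]
\item Let $0\le r\le 2d-2$, $k>r$ and $v>0$. For some $\beta\in(0,1)$, there are arbitrarily large families of convex sets in $\Red$ in which at least a $P_{k,r}(\beta)$ fraction of the $k$-tuples intersect in volume at least one, but no $\beta$ fraction of the sets intersect in volume at least $v$.
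\item For every $k$, there are arbitrarily large families of convex sets in $\Red$ in which all $k$-tuples intersect in volume at least one, but for each $\beta\in(0,1]$, any $\beta$ fraction of the sets intersect in volume at most $\beta^{-1}2^k(4/\sqrt d)^d$.
\end{enumerate}
\end{proposition}

The examples in (a) have $\alpha$ close to one. One might still hope that the classical bounds carry over to volume for small $\alpha$. They do not: since $\frac2{3d}<\frac1{d+1}$ for $d\ge3$, the following shows that even the bound of Katchalski and Liu fails, whatever constant loss of volume is allowed.

\begin{proposition}[Failure of the Katchalski--Liu bound]\label{prp:KL}
Let $d\ge3$ and $v,\varepsilon>0$. For some $\alpha\in(0,\varepsilon)$, there are arbitrarily large families of convex sets in $\Red$ in which at least an $\alpha$ fraction of the $(d+1)$-tuples intersect in volume at least one, but at most a $\left(\frac2{3d}+\varepsilon\right)\alpha$ fraction of the sets intersect in volume at least $v$.
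\end{proposition}

The paper is organized as follows. Section~\ref{sec:prelim} contains the counting argument behind Kalai's bound. To apply it, we need a substitute for the lowest point of an intersection: an ellipsoid that is determined \emph{exactly} by $r$ of the sets and lies in all the others. The lowest ellipsoid used in \cite{DFN21,JN22} requires about $d^2/2$ sets. Our main work, in Section~\ref{sec:ellipsoid}, is to construct an ellipsoid that requires only about $2d$. We prove Theorems~\ref{thm:kalai} and~\ref{thm:ell} in Section~\ref{sec:kalai}, and Theorem~\ref{thm:free} in Section~\ref{sec:free}. The examples are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We write $\Ball$ for the Euclidean unit ball and $\kappa_d$ for its volume, so that
$(2/\sqrt d)^d\le\kappa_d\le(2\pi e/d)^{d/2}$.
The Euclidean norm of a vector is $|\cdot|$, and the Hilbert--Schmidt norm of a matrix is $\|\cdot\|$. Positive definite matrices are understood to be symmetric.

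The following lemma is the combinatorial core of Kalai's bound, see \cite{Kal84,AK85}. We include the exterior algebra proof, as we need the statement for uniform hypergraphs rather than for collapsible complexes.

\begin{lemma}[Counting]\label{lem:count}
Let $r<k\le t\le n$ and $\GG\subseteq\binom{[n]}k$. Suppose that for every non-empty $\HH\subseteq\GG$ there is an $r$-element subset $J$ of some member of $\HH$ such that the union of all members of $\HH$ containing $J$ has at most $t$ elements. Then
\[
 |\GG|\le\sum_{i=0}^r\binom{n-t+r}{i}\binom{t-r}{k-i}\le P_{k,r}(t/n)\binom nk.
\]
\end{lemma}

\begin{proof}
Apply the hypothesis repeatedly, each time removing the members that contain $J$. We obtain a partition $\GG=\GG_1\cup\dots\cup\GG_s$ and $r$-element sets $J_1,\dots,J_s$ such that $J_p$ lies in every member of $\GG_p$ and in no member of a later class, and the union $F_p$ of the members of $\GG_p$ has at most $t$ elements.

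Let $U\subseteq\R^n$ consist of the vectors $(Q(1),\dots,Q(n))$, where $Q$ is a polynomial of degree less than $t-r$. Then $\dim U=t-r$, and the projection of $U$ to any set of at most $t-r$ coordinates is onto. Let $Y\subseteq\bigwedge^k\R^n$ be the span of the wedge products with at least $k-r$ factors from $U$. Extending a basis of $U$ to one of $\R^n$, we see that $\dim Y$ is the sum in the statement.

For $I\in\GG_p$ and $i\in I\setminus J_p$, choose $u_i\in U$ that agrees with the basis vector $e_i$ on the coordinates in $F_p\setminus J_p$, and set
$y_I=e_{J_p}\wedge\bigwedge_{i\in I\setminus J_p}u_i\in Y$.
The coefficient of $e_{I'}$ in $y_I$ is $\pm1$ if $I'=I$. It is zero if $I'$ is another member of $\GG_p$, or a member of a later class. Hence the vectors $y_I$ are linearly independent, which gives the first inequality.

For the second, mark $n-t+r$ elements of $[n]$ and draw $k$ elements one by one without replacement. The sum divided by $\binom nk$ is the probability of drawing at most $r$ marked elements. As long as at most $r$ marked elements have been drawn, the next one is marked with probability at least $1-t/n$. Coupling with independent trials of success probability $1-t/n$ gives the bound $P_{k,r}(t/n)$.
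\end{proof}

We also use a standard inequality for decompositions of the identity.

\begin{lemma}\label{lem:iso}
Let $\nu_j\in\Red$ be unit vectors and let $\sigma_j\ge0$ satisfy $\sum_j\sigma_j\nu_j\nu_j^T=\Id$. Then $\sigma_j\le1$, $\sum_j\sigma_j=d$, and $\sum_j\sigma_j\log|A\nu_j|\ge\log\det A$ for every positive definite $A$.
\end{lemma}

\begin{proof}
Evaluating the quadratic forms at $\nu_j$ and taking traces gives the first two claims. By the concavity of the logarithm, applied in an eigenbasis of $A$, we have $\log|A\nu_j|\ge\langle(\log A)\nu_j,\nu_j\rangle$. Multiply by $\sigma_j$ and sum.
\end{proof}

\section{An ellipsoid determined by few facets}\label{sec:ellipsoid}

Fix $1\le m\le d$, and put
\[
 \theta=\frac{m}{25d},\qquad\eta=\theta^{3/2}.
\]
A \emph{system} is a finite indexed family $(f_j)_{j\in\A}$ of non-constant affine functions on $\Red$ such that
$K(\A)=\{x\st f_j(x)\ge0\text{ for all }j\in\A\}$
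is bounded and has non-empty interior. We denote the system by $\A$ and the gradient of $f_j$ by $a_j$. A vector $w\in[0,\infty)^{\A}$ is \emph{balanced} if $\sum_jw_ja_j=0$. In this case, $\sum_jw_jf_j$ is a constant function, with value $c(w)=\sum_jw_jf_j(0)$.

\begin{definition}[The potential]\label{def:potential}
For a $d$-element set $L\subseteq\A$, let $\theta_j=1$ if $j\in L$ and $\theta_j=\theta$ otherwise, and let $\varphi_j(u)=\eta u+\frac12\theta_j^2u^2$. For a positive definite matrix $A$, put
\[
 F_L(w,A)=-\log\det A+\sum_{j\in\A}\varphi_j\big(w_j|Aa_j|\big),\qquad g_L(w)=\inf_AF_L(w,A).
\]
The \emph{potential} of the system is
\[
 \Psi(\A)=\sup\left\{g_L(w)-c(w)\st L\in\tbinom{\A}{d},\ w\text{ is balanced}\right\},
\]
and a pair $(L,w)$ attaining the supremum is called \emph{optimal}.
\end{definition}

The minimization over $A$ is a variant of Lewis' position \cite{Lew78}. The linear term of $\varphi_j$ will keep all facets away from the center of our ellipsoid, while the quadratic term favors sparse weights. The role of $L$ is modeled on Nasz\'odi's proof \cite{Nas16}, where $d$ facets with a large determinant are balanced by $d$ others. We bound the number of these others by a second variation. Friedland \cite{Fri26} uses second variations in the same way, with other objective functions, to bound the support of an optimal representation.

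Optimal pairs exist. Indeed, $g_L(sw)=g_L(w)+d\log s$ for $s>0$, and $c(w)>0$ for every non-zero balanced $w$, as one sees by evaluating at an interior point of $K(\A)$. Thus we may restrict to the compact set of balanced $w$ with $c(w)=d$, on which $g_L$ is upper semicontinuous. Furthermore, $g_L(w)>-\infty$ if and only if the $a_j$ with $w_j>0$ span $\Red$, and such a balanced $w$ exists because $K(\A)$ is bounded.

For the rest of this section, $(L,w)$ is an optimal pair, $S$ is the support of $w$, and $g=g_L(w)$. By the above,
\begin{equation}\label{eq:norm}
 \sum_{j\in S}w_jf_j\equiv d,\qquad \Psi(\A)=g-d,
\end{equation}
and the $a_j$ with $j\in S$ span $\Red$. The function $F_L(w,\cdot)$ has positive definite Hessian, and it tends to infinity when its argument tends to infinity or to a singular matrix. So it has a unique minimizer $A$. For $j\in S$, put
\[
 u_j=w_j|Aa_j|,\qquad \nu_j=\frac{Aa_j}{|Aa_j|},\qquad q_j=\theta_j^2u_j^2,\qquad\sigma_j=u_j\varphi_j'(u_j)=\eta u_j+q_j.
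\]

It is sometimes convenient to assume that $A=\Id$. The formula for $F_L$ makes sense for every invertible matrix $T$ if we use $|\det T|$, and it depends only on $T^TT$. Hence replacing each $f_j(x)$ by $f_j(Ax)$ replaces $a_j$ by $Aa_j$, adds $\log\det A$ to each of the functions $g_{L'}$, and leaves $c$ unchanged. The pair $(L,w)$ remains optimal, its minimizer becomes $\Id$, and $u_j,\nu_j,q_j,\sigma_j$ stay the same. In these coordinates, the vanishing of the derivative with respect to the matrix reads
\begin{equation}\label{eq:iso}
 \sum_{j\in S}\sigma_j\nu_j\nu_j^T=\Id.
\end{equation}

\begin{lemma}[The ellipsoid of an optimal pair]\label{lem:ell}
There is a unique point $x$ such that
\begin{equation}\label{eq:center}
 f_j(x)=(\eta+\theta_j^2u_j)|Aa_j|\qquad\text{for all }j\in S.
\end{equation}
The ellipsoid $E(L,w)=x+\eta A\Ball$ is contained in $K(\A)$, and
\[
 \vol{E(L,w)}\ge\kappa_d\left(\eta/\sqrt e\right)^de^{-\Psi(\A)}.
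\]
It is determined by $L$, $w$ and the functions $f_j$ with $j\in S$.
\end{lemma}

\begin{proof}
The formula for $F_L$ is smooth in both variables, also when some weights are zero or negative. By the implicit function theorem, its critical point in the matrix variable depends smoothly on the weights near $w$. For non-negative weights, this critical point is the minimizer, by convexity. Hence $g_L$ is smooth at $w$, with
\[
 \frac{\partial g_L}{\partial w_j}(w)=\frac{\partial F_L}{\partial w_j}(w,A)=\big(\eta+\theta_j^2w_j|Aa_j|\big)|Aa_j|\qquad(j\in\A).
\]
Now $w$ maximizes $g_L-c$ under the linear constraints $w\ge0$ and $\sum_j w_ja_j=0$. By the Lagrange multiplier rule, there is an $x\in\Red$ with
\[
 \frac{\partial g_L}{\partial w_j}(w)\le f_j(0)+\langle a_j,x\rangle=f_j(x)\qquad(j\in\A),
\]
and equality holds for $j\in S$. This gives \eqref{eq:center}, which determines $x$ because the $a_j$ with $j\in S$ span $\Red$. It also gives $f_j(x)\ge\eta|Aa_j|$ for all $j\in\A$, that is, $E(L,w)\subseteq K(\A)$.

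Finally, $\varphi_j(u_j)\ge\sigma_j/2$ and $\sum_j\sigma_j=d$. Therefore $-\log\det A\le g-d/2=\Psi(\A)+d/2$, and the volume bound follows.
\end{proof}

Write $b_j=w_ja_j$, and let $D$ be the largest absolute value of a determinant formed by $d$ of the vectors $b_j$. Put
\[
 N=|L\cup S|,\qquad \mu=\sum_{j\in S\setminus L}\sigma_j.
\]
The optimality of $L$ forces most of the decomposition \eqref{eq:iso} to come from $L$.

\begin{lemma}[Little weight outside $L$]\label{lem:mass}
We have
\[
 \log D+\frac d2\le g\qquad\text{and}\qquad g+\mu\le\log D+\frac d2+3\theta N.
\]
In particular, $\mu\le3\theta N$.
\end{lemma}

\begin{proof}
The change of coordinates above shifts $g$ and $\log D$ by the same amount, so we may assume that $A=\Id$. Then $b_j=u_j\nu_j$ for $j\in S$, and $g=\sum_{j\in S}\varphi_j(u_j)$.

Let $L'$ be a $d$-element set attaining $D$. For every positive definite $T$, Hadamard's inequality gives
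\[
 \log\det T+\log D\le\sum_{j\in L'}\log|Tb_j|\le\frac12\sum_{j\in L'}|Tb_j|^2-\frac d2.
\]
Thus $F_{L'}(w,T)\ge\log D+d/2$. Since $g\ge g_{L'}(w)$, the first inequality follows.

For the second, let $s_j=1$ for $j\in L$ and $s_j=e$ otherwise. Using $y\ge1+\log y$ and $y^2\ge1+2\log y$, we get $\varphi_j(u_jy)\ge\varphi_j(u_j)+\sigma_j\log y$ for all $y>0$. Together with \eqref{eq:iso} and Lemma~\ref{lem:iso}, this shows that for every positive definite $T$,
\begin{equation}\label{eq:lower}
 \sum_{j\in S}\varphi_j\big(s_j|Tb_j|\big)\ge g+\mu+\sum_{j\in S}\sigma_j\log|T\nu_j|\ge g+\mu+\log\det T.
\end{equation}
On the other hand, $\eta y\le\frac\theta2+\frac{\theta^2}2y^2$ for all $y\ge0$. As $2e^2<16$, it follows that
\[
 \varphi_j(s_jy)\le\frac\theta2+\frac{1+\theta}2y^2\quad(j\in L),\qquad
 \varphi_j(s_jy)\le\frac\theta2+\frac{(4\theta)^2}{2}y^2\quad(j\notin L).
\]
Let
\[
 M=(1+\theta)\sum_{j\in L}b_jb_j^T+(4\theta)^2\sum_{j\in S\setminus L}b_jb_j^T.
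\]
The left side of \eqref{eq:lower} is at most $\frac12\theta N+\frac12\mathrm{tr}(TMT)$. Taking $T=M^{-1/2}$, we obtain
\[
 g+\mu\le\frac{\theta N}2+\frac d2+\frac12\log\det M.
\]
Expand $\det M$ by the Cauchy--Binet formula, and group the $d$-element subsets of $L\cup S$ by the number $l$ of their elements outside $L$. This gives
\[
 \det M\le D^2(1+\theta)^d\sum_l\binom dl\binom{N-d}l(4\theta)^{2l}
 \le D^2(1+\theta)^d(1+4\theta)^N\le D^2e^{5\theta N},
\]
and the second inequality follows.
\end{proof}

\begin{lemma}[Optimal pairs are sparse]\label{lem:sparse}
We have $N\le2d+m-1$ and $\Psi(\A)\le\log D-d/8$.
\end{lemma}

\begin{proof}
Again, assume that $A=\Id$. Consider the space
\[
 Z=\Big\{z\in\R^S\st z_j=0\text{ for }j\in S\cap L,\ \ \sum_{j\in S}z_jb_j=0\Big\}.
\]
Then $\dim Z\ge|S\setminus L|-d=N-2d$.

Let $z\in Z$, let $X$ be a symmetric matrix, and put $\xi_j=\langle X\nu_j,\nu_j\rangle$. If we replace $w_j$ by $w_j(1+sz_j)$ and $\Id$ by $\Id+sX$, then $u_j$ is multiplied by
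\[
 1+s(z_j+\xi_j)+s^2\Big(z_j\xi_j+\tfrac12|X\nu_j|^2-\tfrac12\xi_j^2\Big)+O(s^3).
\]
The second derivative of $-\log\det(\Id+sX)$ at $s=0$ is $\|X\|^2$, and $\sum_j\sigma_j|X\nu_j|^2=\|X\|^2$ by \eqref{eq:iso}. Hence the second derivative of $F_L$ in this direction is
\[
 Q(z,X)=2\|X\|^2+\sum_{j\in S}\Big(\sigma_j(2z_j\xi_j-\xi_j^2)+q_j(z_j+\xi_j)^2\Big).
\]
Using $z_j=0$ on $L$, and completing the square for the other indices, we get
\begin{equation}\label{eq:Q}
 Q(z,X)=2\|X\|^2-\sum_{j\in S}\gamma_j\xi_j^2+\sum_{j\in S\setminus L}q_j\Big(z_j+\xi_j+\frac{\sigma_j}{q_j}\xi_j\Big)^2,
\end{equation}
where $\gamma_j=\eta u_j$ for $j\in S\cap L$, and $\gamma_j=\sigma_j^2/q_j+3\sigma_j$ for $j\in S\setminus L$.

For $j\in S\cap L$, we have $u_j^2\le\sigma_j\le1$, so $\gamma_j\le\theta$. For $j\in S\setminus L$,
\[
 \frac{\sigma_j^2}{q_j}=\Big(\frac\eta\theta+\theta u_j\Big)^2=\theta+2\eta u_j+q_j\le\theta+2\sigma_j,
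\]
so $\gamma_j\le\theta+5\sigma_j$. By Lemma~\ref{lem:mass}, $\sum_j\gamma_j\le\theta N+5\mu\le16\theta N$.

Since $\|\nu_j\nu_j^T\|=1$, the sum $\sum_j\gamma_j$ is the trace of the positive semidefinite quadratic form $X\mapsto\sum_j\gamma_j\xi_j^2$ on the space of symmetric matrices. This form therefore has at most $8\theta N$ eigenvalues that are at least $2$. Let $V$ be the span of the eigenvectors belonging to the other eigenvalues. Then $V$ has codimension at most $8\theta N$, and by \eqref{eq:Q},
\begin{equation}\label{eq:positive}
 Q(z,X)>0\qquad\text{whenever }0\ne z\in Z\text{ and }X\in V.
\end{equation}

Now we use the optimality of $w$. For $z\in Z$ and small $|s|$, the vector $w(s)$ with coordinates $w_j(1+sz_j)$ on $S$, and zero elsewhere, is balanced. Let $A(s)$ be the minimizer of $F_L(w(s),\cdot)$, and let $X(z)=A'(0)$, which depends linearly on $z$. The function $g_L(w(s))-c(w(s))$ has a maximum at $s=0$, and $c(w(s))$ is affine in $s$. As the derivative of $F_L$ in the matrix variable vanishes at $(w,\Id)$, we obtain
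\[
 Q(z,X(z))=\frac{d^2}{ds^2}\Big|_{s=0}F_L(w(s),A(s))\le0.
\]
By \eqref{eq:positive}, no non-zero $z\in Z$ has $X(z)\in V$. Thus
\[
 N-2d\le\dim Z\le8\theta N=\frac{8m}{25d}N.
\]
If $N\ge2d+m$, then $\frac{N-2d}N\ge\frac m{2d+m}\ge\frac m{3d}>\frac{8m}{25d}$, a contradiction. So $N\le 2d+m-1$.

In particular, $3\theta N\le9d/25$. By \eqref{eq:norm} and Lemma~\ref{lem:mass}, we conclude that
$\Psi(\A)\le\log D-\frac d2+\frac{9d}{25}\le\log D-\frac d8$.
\end{proof}

\section{Proof of Theorems~\ref{thm:kalai} and~\ref{thm:ell} -- Kalai's bound}\label{sec:kalai}

We prove the two theorems together. Put $D_0=e^d$ for Theorem~\ref{thm:kalai} and $D_0=\kappa_d$ for Theorem~\ref{thm:ell}, and let
\[
 v=\kappa_d\left(\eta/\sqrt e\right)^d/D_0.
\]
Recall that $\eta=(m/d)^{3/2}/125$. Since $125e^{3/2}/2<300$ and $125\sqrt e<300$, we have $v\ge(\lambda/\sqrt d)^d$ in the first case, and $v\ge\lambda^d$ in the second.

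Let $\C=\{C_1,\dots,C_n\}$, and let $\GG\subseteq\binom{[n]}k$ consist of the index sets of the tuples counted in the hypothesis. For each $I\in\GG$, choose a polytope $R_I\subseteq\bigcap_{i\in I}C_i$ that has volume at least $0.9$ in the first case, and contains an ellipsoid of volume $0.9$ in the second. Each $C_i$ that occurs in a member of $\GG$ may be replaced by the convex hull of the $R_I$ with $i\in I$. So we assume that these $C_i$ are full-dimensional polytopes, each given by a system $\A_i$, with disjoint index sets. Put $\A_I=\bigcup_{i\in I}\A_i$.

First, we claim that
\begin{equation}\label{eq:threshold}
 \Psi(\A)<\log D_0\quad\text{for every system $\A$ such that $K(\A)\supseteq R_I$ for some $I\in\GG$.}
\end{equation}
Take an optimal pair $(L,w)$ of $\A$, and a $d$-element set $L'$ attaining $D$. By \eqref{eq:norm}, the functions $w_jf_j$ with $j\in L'$ are non-negative on $K(\A)$, and their sum is at most $d$ there. Hence $K(\A)$ lies in a simplex of volume $d^d/(d!\,D)\le e^d/D$. Moreover, if $y+T\Ball\subseteq K(\A)$ with $T$ positive definite, then $|Tb_j|\le w_jf_j(y)$, so $D\det T\le\prod_{j\in L'}|Tb_j|\le1$ by the Hadamard and AM--GM inequalities. In either case, $D\le D_0/0.9$. Since $\log(1/0.9)<1/8$, Lemma~\ref{lem:sparse} yields \eqref{eq:threshold}.

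Next, we save one facet by cutting with a moving halfspace, as in \cite{DFN21,FJT24}. Let $\A_I(\tau)$ be $\A_I$ together with one more function, $f_0(x)=\tau-x_d$. This is a system for all $\tau>\tau_0(I)$, where $\tau_0(I)$ is the minimum of $x_d$ on $K(\A_I)$. Neither the functions $g_L$ nor the set of balanced vectors depend on $\tau$. Therefore $\Psi(\A_I(\tau))$ is a finite supremum of non-increasing affine functions of $\tau$, and so it is continuous and non-increasing on $(\tau_0(I),\infty)$. By \eqref{eq:threshold}, it is less than $\log D_0$ for large $\tau$. By Lemma~\ref{lem:ell}, it tends to infinity as $\tau\to\tau_0(I)$, because the volume of $K(\A_I(\tau))$ tends to zero. Thus we may fix a number $\tau(I)>\tau_0(I)$ with
\[
 \Psi\big(\A_I(\tau(I))\big)=\log D_0.
\]

Let $t$ be the largest number of members of $\C$ that contain a common ellipsoid of volume $v$. We verify the hypothesis of Lemma~\ref{lem:count}. Given a non-empty $\HH\subseteq\GG$, choose $I\in\HH$ for which $\tau=\tau(I)$ is largest. Let $(L,w)$ be an optimal pair of $\A_I(\tau)$, and let $S$ be the support of $w$.

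We have $0\in L\cup S$. Otherwise, $(L,w)$ would be admissible for $\A_I$, giving $\Psi(\A_I)\ge\log D_0$, contrary to \eqref{eq:threshold}. By Lemma~\ref{lem:sparse}, the set $L\cup S$ has at most $2d+m-2=r$ further elements. So there is an $r$-element set $J\subset I$ with $L\cup S\subseteq\{0\}\cup\A_J$.

Now let $I'\in\HH$ be any member containing $J$. Since $\tau\ge\tau(I')$, we have
\[
 \Psi\big(\A_{I'}(\tau)\big)\le\log D_0=g_L(w)-c(w).
\]
The pair $(L,w)$, with zero weights outside $S$, is admissible for $\A_{I'}(\tau)$. Hence it is optimal for this system as well. By Lemma~\ref{lem:ell},
\[
 E(L,w)\subseteq K\big(\A_{I'}(\tau)\big)\subseteq\bigcap_{i\in I'}C_i.
\]
The ellipsoid $E(L,w)$ does not depend on $I'$, and its volume is at least $v$. So the union of all such $I'$ has at most $t$ elements. In particular, $t\ge k$.

Lemma~\ref{lem:count} now gives
\[
 P_{k,r}(\beta)\binom nk\le|\GG|\le P_{k,r}(t/n)\binom nk.
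\]
As $P_{k,r}$ is strictly increasing, $t\ge\beta n$. This proves Theorems~\ref{thm:kalai} and~\ref{thm:ell}.

\section{Proof of Theorem~\ref{thm:free} -- a dimension-free fraction}\label{sec:free}

Apply Theorem~\ref{thm:kalai} with $k=3d+1$, $m=\lceil d/2\rceil$, and the number $\beta'$ defined by $P_{k,r}(\beta')=\alpha$. Then $\lambda\ge2^{-3/2}/300>1/900$, so it remains to check that $\beta'\ge\beta$.

Put $l=k-r=d+3-m$. Then $l\ge(d+5)/2$ and $k/l<6$. The number $\alpha$ is the probability of at least $l$ successes in $k$ independent trials of success probability $\beta'$. Hence
\[
 \alpha\le\binom kl(\beta')^l\le(6e\beta')^l\le(17\beta')^l\qquad\text{and}\qquad\alpha\le1-(1-\beta')^k.
\]
The first inequality gives $\beta'\ge\alpha^{1/l}/17\ge\alpha^{2/(d+5)}/17$, and the second gives $\beta'\ge1-(1-\alpha)^{1/k}$. This proves Theorem~\ref{thm:free}.

\section{Proof of Propositions~\ref{prp:sharp} and~\ref{prp:KL} -- Examples}\label{sec:examples}

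\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
(a) We take a weighted form of the cube example of \cite{BKP82}. Fix a cube of volume less than $v$, a small rational $q>0$, and a large $n$ with $qn$ an integer. The family consists of $qn$ copies of each of the $2d$ facet halfspaces of the cube, and $(1-2dq)n$ copies of $\Red$.

A $k$-tuple intersects in infinite volume unless it contains all $2d$ halfspaces, which happens for at most a $(2kq)^{2d}$ fraction of the tuples. Let $\beta=1-q/2$. For small $q$,
\[
 1-P_{k,r}(\beta)\ge(q/2)^{r+1}\ge(q/2)^{2d-1}\ge(2kq)^{2d}.
\]
However, a subfamily that intersects in volume at least $v$ omits all copies of some halfspace, so it has at most $(1-q)n<\beta n$ members.

(b) We use slabs circumscribed about the ball, as in the example for the non-fractional problem in \cite{Nas16}. By \v Sid\'ak's inequality \cite{Sid67}, the standard Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures. So any $k$ slabs $\{x\st|\langle u,x\rangle|\le1\}$ with $|u|=1$ intersect in Gaussian measure at least $(2/3)^k$. Choose $R$ so that the complement of $R\Ball$ has Gaussian measure at most $(2/3)^k-2^{-k}$.

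Partition the unit sphere into a large number $n$ of parts of equal measure and diameter at most $1/R$, choose a point $u_i$ in the $i$th part, and put
\[
 C_i=\{x\in R\Ball\st|\langle u_i,x\rangle|\le1\}.
\]
Any $k$ of these sets intersect in Gaussian measure at least $2^{-k}$, hence in volume at least $(2\pi)^{d/2}2^{-k}$.

Let $K$ be the intersection of at least $\beta n$ of them. Then $\langle u,x\rangle\le2$ for all $x\in K$ and all $u$ in the corresponding parts of the sphere. So the polar body satisfies $\vol{K^\circ}\ge\beta2^{-d}\kappa_d$. The Blaschke--Santal\'o inequality $\vol K\vol{K^\circ}\le\kappa_d^2$ for origin-symmetric convex bodies (see \cite{Sch14}) gives $\vol K\le2^d\kappa_d/\beta$. Rescale so that all volumes are multiplied by $2^k(2\pi)^{-d/2}$. The upper bound becomes at most $\beta^{-1}2^k(2\sqrt{e/d})^d$, and $2\sqrt e<4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:KL}]
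Let $M$ be large, and take affine functions $\ell_1,\dots,\ell_M$ whose zero sets are hyperplanes in general position. After multiplying them by a large constant, we may assume that no $d+1$ of the slabs $\{0\le\ell_a\le M+1\}$ have a common point. Let $W$ be a ball containing all their $d$-wise intersections. For $\zeta\in(0,1)$ and $a,i\in[M]$, put
\[
 C_{a,i}=\{x\in W\st i-1\le\ell_a(x)\le i+\zeta\}.
\]
The family consists of $b$ copies of each $C_{a,i}$, so $n=bM^2$.

Call a $(d+1)$-tuple \emph{special} if exactly $d$ first indices occur in it, and the two members with the same first index have second indices that differ by at most one. The intersection of a special tuple is a parallelepiped of volume at least $c_1\zeta$, where $c_1>0$ does not depend on $\zeta$ or $b$. As $b\to\infty$, the fraction of special tuples tends to
\[
 \binom{d+1}2\frac{M(M-1)\cdots(M-d+1)\cdot(3M-2)M^{d-1}}{M^{2d+2}}
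 =\big(1+o(1)\big)\frac{3d}2\cdot\frac{d+1}{M^2},
\]
where $o(1)$ refers to $M\to\infty$.

In a subfamily with a common point, at most $d$ first indices occur, each with at most two second indices, which are then consecutive. If two of the first indices each occur with two second indices, then the intersection has volume at most $c_2\zeta^2$, where $c_2$ does not depend on $\zeta$ or $b$. Otherwise, the subfamily has at most $(d+1)b=\frac{d+1}{M^2}n$ members.

Choose $\zeta$ with $c_2\zeta/c_1<v$, and rescale so that all volumes are divided by $c_1\zeta$. Now the special tuples intersect in volume at least one, and at most a $\frac{d+1}{M^2}$ fraction of the sets intersect in volume at least $v$. The claim follows with $\alpha=\frac{d+1}{M^2}\big/\left(\frac2{3d}+\varepsilon\right)$, on taking first $M$ and then $b$ large.
\end{proof}

\section{Concluding remarks}

Three problems remain that we could not settle. First, Theorem~\ref{thm:kalai} attains the optimal number $r=2d-1$ with volume $(c/d^2)^d$, and the optimal order of the volume with $r\approx(2+\delta)d$. Can both optima be attained at once?

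Second, Proposition~\ref{prp:sharp} shows that $2d-1$ is the least number that can replace $d$ in Kalai's formula, but we do not claim that $P_{k,2d-1}$ gives the best $\beta$ for each $\alpha$. For instance, if $k=2d$ and $\alpha\in(0,1)$ is fixed, our $\beta$ is of order $1/d$, whereas Kalai's bound for non-empty intersections tends to $1/2$. Is there a dimension-free fraction already for $k=2d$?

Finally, our method says nothing about $d+1\le k<2d$, where a QFH holds by \cite{FJT24}, but the cube example prevents $\beta$ from tending to one. For $k=d+1$, can one take $\beta=c\alpha/d$ with an absolute constant $c>0$? By Proposition~\ref{prp:KL}, such a constant is at most $2/3$.

\end{document}
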